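\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The Hijazi inequality via the maximum principle]{The Hijazi Inequality on Manifolds with Boundary via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Raulot's extension of the Hijazi and B\"ar inequalities to compact spin manifolds with boundary, including the limiting case. Under the chiral condition, the logarithm of the length of an eigenspinor is a subsolution of a scalar boundary problem, and the maximum principle gives the estimate in every dimension $n\geq2$. The MIT bag estimate follows from the chiral one on the doubled spinor bundle.
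\end{abstract}

\maketitle

\section{Introduction}

Friedrich \cite{Fri80} showed that on a closed spin manifold $(M^n,g)$ with scalar curvature $R$, the eigenvalues of the Dirac operator $D$ obey
\[
\lambda^2\geq\frac{n}{4(n-1)}\inf_M R .
\]
For $n\geq3$, Hijazi \cite{Hij86} replaced $\inf R$ by the lowest eigenvalue of the conformal Laplacian $L=\frac{4(n-1)}{n-2}\Delta+R$, and B\"ar \cite{Bar92} found the analogue for surfaces. Hijazi, Montiel and Rold\'an \cite{HMR02} carried Friedrich's bound over to manifolds whose boundary has mean curvature $H\geq0$. Raulot \cite{Rau06} then obtained the conformal bounds, with no sign assumption on $H$, for two local boundary conditions.

To state his result, let $\nu$ be the inner unit normal. For $n\geq 3$, let $\mu_1(L)$ be the lowest eigenvalue of $L$ under Escobar's boundary condition $Bf=-\frac{2}{n-2}\pa_\nu f+Hf=0$, in which the derivative is taken outwards. Put
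\[
\kappa=\frac{n}{4(n-1)}\,\mu_1(L)\quad(n\geq3),\qquad
\kappa=\frac{2\pi}{\Area(M,g)}\quad(n=2).
\]

\begin{theorem}[Raulot]\label{main}
Let $(M^n,g)$ be a compact connected Riemannian spin manifold with $\pa M\neq\emptyset$. Assume that the Yamabe invariant is positive if $n\geq3$, and that $M$ has genus $0$ and connected boundary if $n=2$.
\begin{itemize}
\item[1)] Under the chiral condition $\nu\cdot G\psi=\pm\psi$ given by a chirality operator $G$, the spectrum of $D$ is real, discrete, and unbounded above and below. Every eigenvalue satisfies
\[
\lambda^2\geq\kappa .
\]
Some eigenvalue gives equality if and only if $M$ is isometric to a round hemisphere, whose radius is then $n/(2|\lambda|)$.
\item[2)] Under the MIT bag condition $i\nu\cdot\psi=\psi$, the spectrum of $D$ is an unbounded discrete set of eigenvalues with positive imaginary part. Every eigenvalue satisfies
\[
|\lambda|^2>\kappa .
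\]
\end{itemize}
\end{theorem}

The proof in \cite{Rau06} applies the spinorial Reilly inequality in a conformal metric. It needs the spin geometry of $\pa M$, the conformal covariance of two Dirac operators, and a separate argument for $n=2$. Its limiting case relies on theorems of Hijazi and of Reilly. Zhang \cite{Zha26} has recently extended that method to weighted eigenvalues. Ji and Lin \cite{JL19} avoid conformal covariance by means of a family of weighted $L^2$ identities.

The proof below uses no conformal change, no boundary Dirac operator and no integrated Lichnerowicz formula. It has two steps.
\begin{itemize}
\item For a chiral eigenspinor, $\log|\psi|$ is compared with one fixed function by Hopf's maximum principle. The zeros of $\psi$ play no role at a maximum, all dimensions are treated together, and the equation of the limiting case comes out along with the inequality.
\item The MIT condition and its adjoint together form a chiral condition on $\Sigma M\oplus\Sigma M$. The estimate in 2), with its strictness, is therefore a formal consequence of 1).
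\end{itemize}

The closest earlier idea is that of Calderbank, Gauduchon and Herzlich \cite{CGH00}, who derive Hijazi's inequality on closed manifolds from a refined Kato inequality, with a power of $|\psi|$ as test function. Identity (\ref{kato}) below is their Kato inequality with its remainder. Differentiating the boundary condition, as in Lemma~\ref{length}, is also done in \cite{JL19}. The comparison function is the conformal factor of \cite{Rau06}. The limiting case follows \cite{Hij86,HMR02,Rau06} in outline, but is proved here directly. Doubling an operator with its adjoint is a standard device. I have not seen it, or the maximum principle, applied to Theorem~\ref{main}.

\section{Spin manifolds with boundary}

From now on $M$ is as in Theorem~\ref{main}. The conventions are $\Delta=-\operatorname{div}\na$ and $(n-1)H=-\operatorname{tr}\na\nu$, so the unit ball has $H=1$. Hermitian products are linear in the first variable, and $(\,,\,)=\Re\langle\,,\,\rangle$.

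Let $E$ be either the spinor bundle $\Sigma M$ or its \emph{double} $\Sigma M\oplus\Sigma M$. The double has the direct sum metric and connection, and the Clifford multiplication
\[
X\cdot(\varphi_1,\varphi_2)=(X\cdot\varphi_2,\,X\cdot\varphi_1).
\]
On both bundles Clifford multiplication is parallel and skew-adjoint, and $X\cdot X\cdot=-|X|^2$. Products of two vectors act diagonally on the double. Hence the usual formula for the spinorial curvature holds on $E$, and so does the Schr\"odinger--Lichnerowicz formula \cite{LM89} for $D=\sum_i e_i\cdot\na_{e_i}$:
\begin{equation}\label{SL}
D^2=\na^*\na+\tfrac14R .
\end{equation}

For a real function $v$, set
\[
Q(v)=\Delta v-\frac{n-2}{n-1}|\na v|^2+\frac R4 .
\]
The hypotheses of Theorem~\ref{main} enter only through the following fact.

\begin{lemma}\label{comp}
We have $\kappa>0$, and there is $u\in C^\infty(M)$ with
\[
Q(u)=\frac{n-1}{n}\,\kappa\quad\text{on }M,\qquad
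\pa_\nu u=\frac{n-1}{2}H\quad\text{along }\pa M .
\]
\end{lemma}

\begin{proof}
For $n\geq3$, the lowest eigenvalue $\mu_1(L)$ has a smooth positive eigenfunction $f$, and it has the sign of the Yamabe invariant \cite{Esc92}. Take $u=\frac{n-1}{n-2}\log f$, for which $Q(u)=Lf/(4f)$. For $n=2$ the problem is a linear Neumann problem. Its solvability condition $\frac14\int_MR+\frac12\int_{\pa M}H=\pi$ is the Gauss--Bonnet formula for the disc.
\end{proof}

\section{Local boundary conditions for the Dirac operator}\label{bc}

A \emph{chirality operator} is a parallel unitary involution $G$ of $E$ that anticommutes with Clifford multiplication by vectors. Since $-G$ is one too, it suffices to consider the condition
\begin{equation}\label{chi}
\nu\cdot G\psi=\psi,\quad\text{that is,}\quad G\psi=-\nu\cdot\psi,\qquad\text{along }\pa M.
\end{equation}
The self-adjoint involution $\nu\cdot G$ anticommutes with $\nu\cdot X\cdot$ for $X$ tangent to $\pa M$, and also with $\nu\cdot$. These two properties make (\ref{chi}) elliptic and self-adjoint, and the standard theory gives the following statement (see \cite{HMR02}, or \cite[Section 7.2, Theorems 7.17 and 7.20]{BB12}).

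\begin{proposition}\label{ell}
On the $W^{1,2}$ sections of $E$ satisfying (\ref{chi}), the operator $D$ is self-adjoint in $L^2$ with compact resolvent. Its eigenspinors are smooth up to the boundary.
\end{proposition}

The spectrum is thus real and discrete. To see that it is unbounded on both sides, choose a spinor $\varphi$ supported in the interior and a real function $h$ with $\int_M\langle i\na h\cdot\varphi,\varphi\rangle\neq0$. The Rayleigh quotient of $e^{ith}\varphi$ is then a non-constant affine function of $t\in\mathbb R$.

Next, let $D_\pm$ be the Dirac operator of $\Sigma M$ on the domain
\[
\dom D_\pm=\{\varphi\in W^{1,2}(\Sigma M):\ i\nu\cdot\varphi=\pm\varphi\text{ along }\pa M\},
\]
so that $D_+$ is the operator in part 2) of Theorem~\ref{main}. In every dimension the double carries the chirality operator $G(\varphi_1,\varphi_2)=(-i\varphi_2,i\varphi_1)$, for which
\[
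\nu\cdot G(\varphi_1,\varphi_2)=(i\nu\cdot\varphi_1,\,-i\nu\cdot\varphi_2).
\]
For this choice, the operator of Proposition~\ref{ell} is
\begin{equation}\label{double}
\mathcal D=\begin{pmatrix}0&D_-\\ D_+&0\end{pmatrix},\qquad
\dom\mathcal D=\dom D_+\oplus\dom D_- .
\end{equation}

\section{The chiral condition}

Let $G$ be a chirality operator on $E$, and let $\psi\not\equiv0$ satisfy (\ref{chi}) and $D\psi=\lambda\psi$, so that $\lambda$ is real. On $\Omega=\{\psi\neq0\}$ put $v=\log|\psi|$ and $\eta=\na v$. Define $E$-valued one-forms $S$ and $T$ on $\Omega$ by
\begin{equation}\label{split}
S_X=\frac{n\,g(\eta,X)\psi+X\cdot\eta\cdot\psi}{n-1},\qquad
\na_X\psi=-\frac\lambda nX\cdot\psi+S_X+T_X .
\end{equation}

\begin{lemma}\label{length}
The function $v$ satisfies
\[
Q(v)=\frac{n-1}{n}\lambda^2-\frac{|T|^2}{|\psi|^2}\quad\text{on }\Omega,\qquad
\pa_\nu v=\frac{n-1}{2}H\quad\text{along }\Omega\cap\pa M .
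\]
\end{lemma}

\begin{proof}
Both $\Theta=S$ and $\Theta=T$ satisfy $\sum_ie_i\cdot\Theta_{e_i}=0$. Such a form is orthogonal to every form $X\mapsto X\cdot\varphi$, and therefore $(\Theta,S)=\frac{n}{n-1}(\Theta_\eta,\psi)$. Now
\[
(S_\eta,\psi)=|\eta|^2|\psi|^2=(\na_\eta\psi,\psi),\qquad\text{so}\qquad (T_\eta,\psi)=0.
\]
The three terms of $\na\psi$ in (\ref{split}) are thus orthogonal, and
\begin{equation}\label{kato}
|\na\psi|^2=\Big(\frac{\lambda^2}{n}+\frac{n}{n-1}|\eta|^2\Big)|\psi|^2+|T|^2 .
\end{equation}
On the other hand, (\ref{SL}) gives
\[
(\Delta v-2|\eta|^2)|\psi|^2=\tfrac12\Delta|\psi|^2=\big(\lambda^2-\tfrac14R\big)|\psi|^2-|\na\psi|^2 .
\]
Substituting (\ref{kato}) proves the first identity.

At a boundary point take principal directions $e_1,\dots,e_{n-1}$, with $\na_{e_a}\nu=-k_ae_a$, and put $b_a=(\nu\cdot e_a\cdot\na_{e_a}\psi,\psi)$. Multiplying $D\psi=\lambda\psi$ by $\nu$ and pairing with $\psi$ gives $(\na_\nu\psi,\psi)=\sum_ab_a$. Differentiating $G\psi=-\nu\cdot\psi$ along the boundary gives
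\[
G\na_{e_a}\psi=k_ae_a\cdot\psi-\nu\cdot\na_{e_a}\psi .
\]
Since $G$ is unitary and commutes with $\nu\cdot e_a\cdot$,
\[
b_a=(\nu\cdot e_a\cdot G\na_{e_a}\psi,\,G\psi)=-(e_a\cdot G\na_{e_a}\psi,\psi)=k_a|\psi|^2-b_a .
\]
Hence $(\na_\nu\psi,\psi)=\frac{n-1}{2}H|\psi|^2$, which is the second identity.
\end{proof}

\begin{theorem}\label{chiral}
Part 1) of Theorem~\ref{main} holds for any chirality operator on $E$.
\end{theorem}

\begin{proof}
The nature of the spectrum was settled in Section~\ref{bc}.

\smallskip
\emph{The inequality.} Suppose $\lambda^2\leq\kappa$. By Lemmas~\ref{comp} and~\ref{length}, the function $w=v-u$ satisfies $\pa_\nu w=0$ along $\Omega\cap\pa M$, and
\begin{equation}\label{sub}
\Delta w-\frac{n-2}{n-1}\,g(\na v+\na u,\na w)=\frac{n-1}{n}(\lambda^2-\kappa)-\frac{|T|^2}{|\psi|^2}\leq0 .
\end{equation}
The function $|\psi|e^{-u}$ is continuous on $M$ and equals $e^w$ on $\Omega$. The set where it is maximal is therefore non-empty, closed, and contained in $\Omega$. By Hopf's strong maximum principle and boundary point lemma \cite[Theorem 3.5, Lemma 3.4]{GT01}, a subsolution with zero normal derivative is constant near any maximum point. So this set is also open. Thus $\Omega=M$ and $w$ is constant, and (\ref{sub}) forces
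\[
\lambda^2=\kappa,\qquad T=0 .
\]
In particular, no eigenvalue has $\lambda^2<\kappa$.

\smallskip
\emph{The limiting case.} Let $\lambda^2=\kappa$, so that $\Omega=M$ and $T=0$. Take the divergence of the second formula in (\ref{split}), using
\[
D(\eta\cdot\psi)=(\Delta v)\psi-\lambda\,\eta\cdot\psi-2\na_\eta\psi,\qquad
\na_\eta\psi=|\eta|^2\psi-\frac\lambda n\,\eta\cdot\psi .
\]
The result is
\[
\na^*\na\psi=\Big(\frac{\lambda^2}{n}+\Delta v-\frac{n-2}{n-1}|\eta|^2\Big)\psi+\frac{2\lambda}{n}\,\eta\cdot\psi .
\]
By (\ref{SL}) the left side is a real multiple of $\psi$, while $(\eta\cdot\psi,\psi)=0$. As $\lambda\neq0$, we get $\eta=0$. After rescaling $g$ and $\psi$, we may assume that
\[
|\psi|=1,\qquad \na_X\psi=-\frac c2X\cdot\psi,\qquad c=\frac{2\lambda}{n}=\pm1 .
\]
Put $F=c\,(G\psi,\psi)$. Since $G$ and $X\cdot G$ are self-adjoint,
\[
dF(X)=(X\cdot G\psi,\psi),\qquad
\na^2F(X,X)=-c\,(X\cdot G\psi,X\cdot\psi)=-F|X|^2 .
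\]
By (\ref{chi}), $F=0$ and $\pa_\nu F=1$ along $\pa M$. Lemma~\ref{obata} below shows that the rescaled manifold is the unit hemisphere. The original radius is then $n/(2|\lambda|)$.

\smallskip
\emph{The converse.} On the hemisphere of radius $r$ we have $\kappa=n^2/(4r^2)$; for $n\geq3$, the constants are the first eigenfunctions of $L$. The curvature of $E$ is $\frac1{4r^2}(Y\cdot X\cdot-X\cdot Y\cdot)$, so the connection $\na_X+\frac1{2r}X\cdot$ is flat. The hemisphere being simply connected, there is a parallel section $\psi\neq0$ that satisfies (\ref{chi}) at one boundary point. Along the connected, totally geodesic equator this connection commutes with $\nu\cdot G$. Hence (\ref{chi}) holds on the whole equator, and $D\psi=\frac n{2r}\psi$.
\end{proof}

The lemma just used is the boundary version of Obata's theorem \cite{Oba62,Rei77}. We include the classical argument.

\begin{lemma}\label{obata}
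If $\na^2F=-Fg$ on $M$, with $F=0$ and $\pa_\nu F=1$ along $\pa M$, then $M$ is isometric to the unit hemisphere.
\end{lemma}

\begin{proof}
The function $F^2+|\na F|^2$ is constant, hence equal to $1$. On a unit speed geodesic leaving $\pa M$ normally, $F=\sin t$. This geodesic therefore stays in the interior and reaches, at $t=\pi/2$, a point $p$ with $F(p)=1$.

On any unit speed geodesic $\gamma$ from $p$ we have $F=\cos t$. So $\gamma$ exists up to $t=\pi/2$, and $\na F=-\sin t\,\gamma'$ along it. The endpoint thus determines $t$ and $\gamma'(t)$, which makes $\exp_p$ injective on the closed ball of radius $\pi/2$. For a normal Jacobi field $J$ with $J(0)=0$, the equation $\na_J\na F=-FJ$ reads $\sin t\,J'=\cos t\,J$, whence $|J|=|J'(0)|\sin t$. So $\exp_p$ defines an isometric embedding of the unit hemisphere into $M$, with the equator in $F^{-1}(0)$.

Since $\pa_\nu F\neq0$, the boundary $\pa M$ is open and closed in $F^{-1}(0)$. The equator is connected and meets $\pa M$, so it lies in $\pa M$. The image of the embedding is then open and closed, and equals $M$.
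\end{proof}

\section{The MIT bag condition}

\begin{theorem}\label{mit}
Part 2) of Theorem~\ref{main} holds.
\end{theorem}

\begin{proof}
By Theorem~\ref{chiral}, the eigenvalues of the operator $\mathcal D$ in (\ref{double}) have square at least $\kappa>0$. So $\mathcal D$ has a compact inverse, and hence $D_+$ has a compact inverse $K$. The spectrum of $D_+$ is therefore a discrete set of eigenvalues. For $\varphi\in\dom D_+$, Green's formula gives
\begin{equation}\label{green}
2\Im\int_M\langle D\varphi,\varphi\rangle=i\int_{\pa M}\langle\nu\cdot\varphi,\varphi\rangle=\int_{\pa M}|\varphi|^2 .
\end{equation}

Let $D_+\psi=\lambda\psi$ with $\psi\not\equiv0$. Then $\psi|_{\pa M}\not\equiv0$. Otherwise its extension by zero to an outer collar would still solve $D\psi=\lambda\psi$, whereas by unique continuation a non-trivial solution on a connected manifold cannot vanish on an open set \cite[Chapter 8]{BBW93}. So (\ref{green}) gives $\Im\lambda>0$.

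\smallskip
\emph{The inequality.} The section $\Psi=(\psi,0)$ lies in $\dom\mathcal D$, and $\mathcal D\Psi=(0,\lambda\psi)$ has $L^2$ norm $|\lambda|\,\|\Psi\|$. Expanding $\Psi$ in eigenspinors of $\mathcal D$ yields $|\lambda|^2\geq\kappa$. In case of equality only the eigenvalues $\pm\sqrt\kappa$ occur in the expansion, so $\mathcal D\Psi\in\dom\mathcal D$. This means that $\psi\in\dom D_+\cap\dom D_-$, and so $\psi|_{\pa M}=0$, which was just excluded. Hence $|\lambda|^2>\kappa$.

\smallskip
\emph{Unboundedness.} This assertion is stated in \cite{Rau06} without a separate argument. Since $D_+$ is not self-adjoint, it does not follow from discreteness, and we supply a proof. Let $\mathfrak S_n$ be the ideal of compact operators whose singular values lie in $\ell^n$. Matsaev's theorem \cite[Chapter III, \S6]{GK70} says that, for $1<n<\infty$, a compact operator $V$ with spectrum $\{0\}$ and $\Im V=\frac1{2i}(V-V^*)\in\mathfrak S_n$ belongs to $\mathfrak S_n$.

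By Weyl's law, the $k$-th singular values of the inclusions
\[
W^{1,2}_0(M)\to L^2(M),\qquad W^{1/2,2}(\pa M)\to L^2(\pa M)
\]
are comparable to $k^{-1/n}$ and $k^{-1/(2n-2)}$ respectively. The first inclusion factors as $K\circ D$, so $K\notin\mathfrak S_n$. If $\tau$ denotes restriction to $\pa M$, then $\tau K$ factors through the second inclusion, and (\ref{green}) shows that
\[
\Im K=-\tfrac12(\tau K)^*(\tau K)\in\mathfrak S_n .
\]
Suppose that the spectrum of $D_+$ is bounded, and hence finite. The Riesz projection $\Pi$ of $K$ for its non-zero spectrum then has finite rank. Matsaev's theorem applies to $V=K-K\Pi$ and gives $K\in\mathfrak S_n$, a contradiction.
\end{proof}

Theorems~\ref{chiral} and~\ref{mit} together prove Theorem~\ref{main}.

\end{document}
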